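\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sa}{\mathrm{sa}}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\supp}{supp}

\title[Kadison's problem via bounded bases]
{A short solution to Kadison's problem on orthonormal bases of unitaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kadison's 1967 problem on orthonormal bases of unitaries was solved by
He, Tang, Xu and Zhang. They showed that a diffuse finite tracial von
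Neumann algebra has such a basis exactly when all its nonzero central
summands have the same $L^2$-density, and that the basis can then be
formed from the identity and trace-zero symmetries. We give a short,
self-contained proof of the full theorem. We first show that every
tracial von Neumann algebra has an orthonormal basis of bounded
self-adjoint operators. We then cut this basis into countable blocks and
replace each block by a sequence of symmetries with the same closed span.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Throughout, $M$ is a von Neumann algebra with a faithful normal tracial
state $\tau$, and $M_{\sa}$ is its self-adjoint part. We regard $M$ as a
dense subspace of the complex Hilbert space $H=L^2(M,\tau)$, on which it
acts by left and right multiplication. The inner product
$\langle x,y\rangle=\tau(y^*x)$ is real on $M_{\sa}$. The Hilbert norm is
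$\|\cdot\|_2$, the operator norm is $\|\cdot\|_\infty$, and $[Y]$ stands
for the closed linear span of a set $Y\subset H$. We write $\dens$ for
density character and $\dim$ for Hilbert dimension. A \emph{symmetry} is
a self-adjoint unitary, and a \emph{trace vector} is a vector $\xi\in H$
with $\langle x\xi,\xi\rangle=\tau(x)$ for all $x\in M$. The algebra $M$
is \emph{diffuse} if it has no minimal projection. If $z\neq0$ is a
central projection, $\tau_z$ is the state $\tau(z)^{-1}\tau$ on $zM$.

The following question appears in Kadison's Baton Rouge list
\cite{Kad67}; see \cite[Problem~13]{Ge03}.

\begin{prob}[Kadison]\label{prob:kadison}
If $M$ is a type $\mathrm{II}_1$ factor, must $L^2(M,\tau)$ have an
orthonormal basis of trace vectors?
\end{prob}

Unitary bases for particular classes of algebras were found by Ching
\cite{Chi73}, Popa \cite{Pop85} and Choda \cite{Cho87}. For separable
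diffuse algebras, De and Mukherjee \cite{DM23} obtained uniformly bounded
self-adjoint bases. He, Tang and Zhang \cite{HTZ26} then obtained bases
of symmetries, by a greedy algorithm built on the Lyapunov theorem of
Akemann and Weaver \cite{AW03}; their presentation draws on a
simplification by Peterson. Finally, He, Tang, Xu and Zhang
\cite[Theorem~1.2]{HTXZ26} removed separability and proved the theorem
below.

\begin{thm}[He--Tang--Xu--Zhang]\label{thm:main}
Suppose that $M$ is diffuse, and let $\kappa=\dens L^2(M,\tau)$. The
following are equivalent:
\begin{enumerate}
\item[(i)] $H$ has an orthonormal basis of unitaries of $M$;
\item[(ii)] $H$ has an orthonormal basis of symmetries of $M$;
\item[(iii)] $H$ has an orthonormal basis made up of $1$ and trace-zero
symmetries of $M$;
\item[(iv)] every nonzero central projection $z\in M$ satisfies
\begin{equation}\tag{CD}\label{eq:CD}
\dens L^2(zM,\tau_z)=\kappa;
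\end{equation}
\item[(v)] $H$ has an orthonormal basis of trace vectors.
\end{enumerate}
\end{thm}

A type $\mathrm{II}_1$ factor is diffuse and has trivial center, so it
satisfies (iv).

\begin{cor}
The answer to Problem~\ref{prob:kadison} is yes.
\end{cor}

The greedy algorithm needs a bounded operator as input. Once infinitely
many symmetries have been chosen, the component of an operator orthogonal
to them may be unbounded. In \cite[Sections~4 and~5]{HTXZ26} this is
handled by building subalgebras and symmetries together, through
completed blocks, bounded backgrounds, closure operations on backgrounds,
and a relative extension theorem.

Our proof uses none of these, because it settles boundedness before any
symmetry is chosen. We fix an orthonormal basis $B\subset M_{\sa}$ and
arrange that the symmetries in the finished blocks have the same closed
span as a subset $J$ of $B$. Every element of $B\setminus J$ is then
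bounded and already orthogonal to them, so only finitely many terms ever
have to be subtracted from it. The separable case is proved along the
way and need not be quoted.

The introduction of \cite{HTXZ26} also mentions a simplified proof,
listed there as [Zha26b]. We have not been able to consult it. Our
comparisons therefore refer only to \cite{HTZ26,HTXZ26}, and we cannot
exclude an overlap with that text.

\medskip\noindent\textbf{Sketch of the proof and organization of the paper.}
Section~\ref{sec:dimension} proves the necessity of \eqref{eq:CD} by
counting. Sufficiency takes three steps.

\medskip\noindent\textbf{Step 1: A bounded basis.}
Using conditional expectations, we split any nonseparable projection that
preserves $M_{\sa}$ into smaller projections with the same property.
Induction on the dimension gives an orthonormal basis $B\subset M_{\sa}$
(Section~\ref{sec:bounded}). Neither diffuseness nor \eqref{eq:CD} is
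needed here.

\medskip\noindent\textbf{Step 2: From contractions to symmetries.}
Under \eqref{eq:CD}, a self-adjoint contraction can be replaced by a
symmetry without changing its inner products with fewer than $\kappa$
given self-adjoint operators (Section~\ref{sec:lyapunov}).

\medskip\noindent\textbf{Step 3: Exchanging countable blocks.}
We run the greedy algorithm on elements of $B$, adding to its targets
every element of $B$ that occurs in the expansion of a chosen symmetry.
The resulting sequence has the same closed span as a countable subset of
$B$. Repeating this exhausts $B$ (Section~\ref{sec:proof}).

\medskip\noindent\textbf{Acknowledgments and AI tools disclosure.}
Proposition~\ref{prop:necessary} and Lemmas~\ref{lem:corner}
and~\ref{lem:lyapunov} are versions of
\cite[Proposition~2.4 and Lemmas~3.1--3.3]{HTXZ26}, reproved here. The
extreme point method goes back to Lindenstrauss \cite{Lin66} and, for
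operator algebras, to \cite{AA91,AW03}. The greedy choice and the
harmonic series in Step~3 come from \cite[Lemma~2 and Claim~3]{HTZ26}.
Step~1 adapts the long chains of projections of Amir and Lindenstrauss
\cite{AL68}; see \cite{BHK16} for related decompositions of preduals.
Closing a set under countable supports is a device familiar from
Kaplansky \cite{Kap58}, and is also used in \cite{HTXZ26}. What we add is
the reduction of the theorem to a bounded basis and the exchange of
blocks in that basis. This paper was written by an AI model and has not
been formally verified.

\section{Dimension counts and the central obstruction}\label{sec:dimension}

For an orthonormal set $X\subset H$ and a vector $\xi\in H$, put
\[
\supp_X(\xi)=\{x\in X:\langle\xi,x\rangle\neq0\}.
\]
This set is countable by Bessel's inequality. Taking the union over
$\xi\in Y$ gives the following count.

\begin{lem}\label{lem:count}
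Let $X\subset H$ be orthonormal and let $Y\subset H$. At most
$\aleph_0\cdot|Y|$ elements of $X$ fail to be orthogonal to $Y$. In
particular, $\dim[Y]\leq\aleph_0\cdot|Y|$. \qed
\end{lem}

Suppose that $M$ is diffuse. Every nonzero projection $e$ then dominates
infinitely many mutually orthogonal nonzero projections, so $eM_{\sa}e$
and $eHe$ are infinite-dimensional. For infinite-dimensional Hilbert
spaces, $\dens$ and $\dim$ agree. Since $L^2(zM,\tau_z)$ is $zH$ with a
rescaled norm, we have $\kappa=\dim H\geq\aleph_0$, and \eqref{eq:CD}
says that $\dim zH=\kappa$.

\begin{prop}\label{prop:necessary}
If $M$ is diffuse and $H$ has an orthonormal basis $X$ of trace vectors,
then \eqref{eq:CD} holds for every nonzero central projection $z$.
\end{prop}

\begin{proof}
Let $Y$ be an orthonormal basis of $zH$. Each $\xi\in X$ satisfies
$\|z\xi\|_2^2=\langle z\xi,\xi\rangle=\tau(z)>0$, so it is not orthogonal
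to $Y$. By Lemma~\ref{lem:count},
$\kappa=|X|\leq\aleph_0\cdot|Y|=|Y|\leq\kappa$.
\end{proof}

\section{Bounded bases from conditional expectations}\label{sec:bounded}

A dense subspace of a nonseparable Hilbert space need not contain an
orthonormal basis of that space \cite{Far09}. We show that $M\subset H$
always does.

\begin{defin}
An orthogonal projection $P$ on $H$ is \emph{admissible} if
$P(M_{\sa})\subset M_{\sa}$. By linearity, $P(M)\subset M$ in that case.
\end{defin}

We use one standard fact. If $A\subset M$ is a unital $*$-subalgebra,
the orthogonal projection onto $[A]$ restricts on $M$ to the
trace-preserving conditional expectation onto the strong closure of $A$
(\cite{Ume54}; see \cite[Proposition~V.2.36]{Tak79}). This projection is
therefore admissible.

\begin{prop}\label{prop:bounded}
The range of every admissible projection $P$ has an orthonormal basis
contained in $M_{\sa}$.
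\end{prop}

\begin{proof}
We argue by induction on the cardinal $\lambda=\dim PH$. The complex span
of $P(M_{\sa})$ is dense in $PH$. Approximating each vector of an
orthonormal basis of $PH$ by a sequence from this span, we find
$X\subset M_{\sa}$ with $[X]=PH$ and $|X|\leq\max\{\lambda,\aleph_0\}$.
If $\lambda\leq\aleph_0$, apply Gram--Schmidt to $X$. All coefficients
are real, so the resulting basis lies in $M_{\sa}$.

Let $\lambda>\aleph_0$ and write $X=\{x_\beta:\beta<\lambda\}$. For
$\alpha\leq\lambda$, let $W_\alpha$ be the smallest subset of $M$ that
contains $1$ and all $x_\beta$ with $\beta<\alpha$, and is closed under
products, adjoints and $P$. Each of these operations has finitely many
arguments, so
\[
|W_\alpha|\leq\max\{|\alpha|,\aleph_0\},
\qquad
W_\delta=\bigcup_{\alpha<\delta}W_\alpha
\quad\text{for limit ordinals }0<\delta\leq\lambda.
\]
Let $E_\alpha$ be the orthogonal projection onto $[W_\alpha]$. It is
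admissible, since $W_\alpha$ spans a unital $*$-algebra. It commutes with
$P$, since $[W_\alpha]$ is invariant under the self-adjoint operator $P$.
The $E_\alpha$ increase, $E_\delta=\sup_{\alpha<\delta}E_\alpha$ at limit
ordinals, and $E_\lambda\geq P$. Hence
\[
P=PE_0+\sum_{\alpha<\lambda}P(E_{\alpha+1}-E_\alpha).
\]
The summands are mutually orthogonal admissible projections. By
Lemma~\ref{lem:count}, their ranges have dimension less than $\lambda$.
The induction hypothesis gives each range an orthonormal basis in
$M_{\sa}$, and the union of these is an orthonormal basis of $PH$.
\end{proof}

\section{The Lyapunov lemma}\label{sec:lyapunov}

In this section and in Proposition~\ref{prop:block}, $M$ is diffuse and
satisfies condition (iv) of Theorem~\ref{thm:main}.

\begin{lem}\label{lem:corner}
Let $e\in M$ be a nonzero projection, and let $\Gamma\subset M_{\sa}$
with $|\Gamma|<\kappa$. Some nonzero $h\in eM_{\sa}e$ is orthogonal to
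$\Gamma$.
\end{lem}

\begin{proof}
If $\Gamma$ is finite, this holds because $eM_{\sa}e$ is
infinite-dimensional. Assume that $\Gamma$ is infinite.

We first check that $\dim eHe=\kappa$. The join $z$ of all unitary
conjugates of $e$ commutes with every unitary, so it is central. As
$\tau$ is normal, $\tau(z)$ is the supremum of the traces of the finite
joins. As $\tau$ is faithful, $z$ is therefore the join of a sequence of
conjugates $e_n=u_neu_n^*$. If $\xi\in zH$ and $e_m\xi e_n=0$ for all
$m,n$, then $\xi=z\xi z=0$. Thus $zH$ is the closed span of the countably
many spaces $e_mHe_n=u_m(eHe)u_n^*$, and \eqref{eq:CD} gives
\[
\kappa=\dim zH\leq\aleph_0\cdot\dim eHe=\dim eHe\leq\kappa.
\]

The projection $\xi\mapsto e\xi e$ is admissible. By
Proposition~\ref{prop:bounded}, $eHe$ has an orthonormal basis of
$\kappa$ elements of $eM_{\sa}e$. Since $\aleph_0\cdot|\Gamma|<\kappa$,
Lemma~\ref{lem:count} shows that one of them is orthogonal to $\Gamma$.
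\end{proof}

\begin{lem}\label{lem:lyapunov}
Let $a\in M_{\sa}$ with $\|a\|_\infty\leq1$, and let
$\Gamma\subset M_{\sa}$ with $|\Gamma|<\kappa$. There is a symmetry
$s\in M$ such that $s-a\perp\Gamma$.
\end{lem}

\begin{proof}
The set
\[
K=\{y\in M_{\sa}:\|y\|_\infty\leq1,\ y-a\perp\Gamma\}
\]
contains $a$ and is convex and ultraweakly compact. By the Krein--Milman
theorem it has an extreme point $s$. Suppose that $s^2\neq1$. Then for
some $0<\varepsilon<1$ the spectral projection $e$ of $s$ for
$[-1+\varepsilon,1-\varepsilon]$ is nonzero. Take $h$ from
Lemma~\ref{lem:corner}, scaled so that $\|h\|_\infty=\varepsilon$. The
operators $s\pm h$ commute with $e$, and their two blocks $se\pm h$ and
$s(1-e)$ are contractions. Hence $s\pm h\in K$, which contradicts
extremality.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Exchanging a countable block}

\begin{prop}\label{prop:block}
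Let $B\subset M_{\sa}$ be an orthonormal basis of $H$. Let $J\subset B$
with $|J|<\kappa$, and let $C\subset B\setminus J$ be nonempty and
countable. There is a countable set $D$ with
$C\subset D\subset B\setminus J$ such that $[D]$ has an orthonormal basis
of symmetries.
\end{prop}

\begin{proof}
We choose mutually orthogonal symmetries $s_1,s_2,\ldots$, all orthogonal
to $J$. Put $C_0=C$ and, once $s_l$ has been chosen, $C_l=\supp_B(s_l)$.
Each $C_l$ is a nonempty countable subset of $B\setminus J$. As soon as
it is defined, list it as $\{b_{l,j}:j\geq0\}$, with repetitions allowed.

To choose $s_n$, write $n=2^l3^jm$ with $m$ coprime to $6$. Since $l<n$,
the element $b=b_{l,j}$ is already defined. Put
\[
r_n=b-\sum_{k<n}\langle b,s_k\rangle s_k\in M_{\sa}.
\]
This operator is orthogonal to $J$ and to $s_1,\ldots,s_{n-1}$. We have
$\|b\|_\infty\geq\|b\|_2=1$, so the Cauchy--Schwarz and Bessel
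inequalities give
\[
\|r_n\|_\infty\leq\|b\|_\infty+\sqrt{n-1}\leq2\sqrt n\,\|b\|_\infty.
\]
Apply Lemma~\ref{lem:lyapunov} to $a=r_n/(2\sqrt n\,\|b\|_\infty)$ and
$\Gamma=J\cup\{s_1,\ldots,s_{n-1},b\}$. It yields a symmetry $s_n$,
orthogonal to $J$ and to $s_1,\ldots,s_{n-1}$, such that
\begin{equation}\label{eq:gain}
\langle s_n,b\rangle=\langle a,b\rangle
=\frac{\|r_n\|_2^2}{2\sqrt n\,\|b\|_\infty}.
\end{equation}

Let $D=\bigcup_{l\geq0}C_l$ and $S=\{s_n:n\geq1\}$. Since $s_n\in[C_n]$,
we have $[S]\subset[D]$. For the reverse inclusion, fix $b=b_{l,j}\in D$
and let $d$ be its distance from $[S]$. At each step $n=2^l3^j(6q+1)$,
$q\geq0$, the construction uses this $b$, and $\|r_n\|_2\geq d$.
Bessel's inequality and \eqref{eq:gain} give
\[
1\geq\sum_{n\geq1}|\langle s_n,b\rangle|^2
\geq\frac{d^4}{4\cdot2^l3^j\|b\|_\infty^2}\sum_{q\geq0}\frac1{6q+1}.
\]
The last series diverges, so $d=0$. Thus $[S]=[D]$.
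\end{proof}

\subsection{Exhausting the bounded basis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (iii)$\Rightarrow$(ii)$\Rightarrow$(i). A unitary $u$ is a trace
vector because $\tau(u^*xu)=\tau(x)$, so (i)$\Rightarrow$(v).
Proposition~\ref{prop:necessary} is (v)$\Rightarrow$(iv).

Assume (iv). Applying Proposition~\ref{prop:bounded} to the admissible
projection $\xi\mapsto\xi-\langle\xi,1\rangle1$ and adjoining $1$, we get
an orthonormal basis $B$ of $H$ with $1\in B\subset M_{\sa}$. It suffices
to partition $B\setminus\{1\}$ into sets $D$ such that each $[D]$ has an
orthonormal basis of symmetries. Indeed, these symmetries are orthogonal
to $1$, so they have trace zero, and together with $1$ they form an
orthonormal basis of $H$.

If $\kappa=\aleph_0$, apply Proposition~\ref{prop:block} once, with
$J=\{1\}$ and $C=B\setminus\{1\}$. If $\kappa>\aleph_0$, write
$B=\{b_\alpha:\alpha<\kappa\}$ and choose countable sets $D_\alpha$
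recursively. At stage $\alpha<\kappa$, the set
\[
J_\alpha=\{1\}\cup\bigcup_{\beta<\alpha}D_\beta
\]
has cardinality at most $\max\{|\alpha|,\aleph_0\}<\kappa$. If
$b_\alpha\in J_\alpha$, put $D_\alpha=\varnothing$. Otherwise, let
$D_\alpha$ be given by Proposition~\ref{prop:block} with $J=J_\alpha$ and
$C=\{b_\alpha\}$. The nonempty sets $D_\alpha$ form the required
partition, and (iii) follows.
\end{proof}

\begin{rem}
The same proof gives a relative statement. Let $M$ be diffuse and satisfy
(iv), and let $N\subset M$ be a unital von Neumann subalgebra with
$\dim L^2(N)<\kappa$. By Proposition~\ref{prop:bounded}, both $L^2(N)$
and its orthogonal complement have orthonormal bases in $M_{\sa}$. Take
$B$ to be their union, and use the basis of $L^2(N)$ in place of $\{1\}$
above. It follows that $L^2(M)\ominus L^2(N)$ has an orthonormal basis of
symmetries.
\end{rem}

\begin{thebibliography}{HTXZ26}

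\bibitem[AA91]{AA91}
C.~A. Akemann and J.~Anderson, \emph{Lyapunov theorems for operator
algebras}, Mem. Amer. Math. Soc. \textbf{94} (1991), no.~458.

\bibitem[AW03]{AW03}
C.~A. Akemann and N.~Weaver, \emph{Automatic convexity}, J. Convex Anal.
\textbf{10} (2003), 275--284.

\bibitem[AL68]{AL68}
D.~Amir and J.~Lindenstrauss, \emph{The structure of weakly compact sets
in Banach spaces}, Ann. of Math. (2) \textbf{88} (1968), 35--46.

\bibitem[BHK16]{BHK16}
M.~Bohata, J.~Hamhalter and O.~F.~K. Kalenda, \emph{On Markushevich bases
in preduals of von Neumann algebras}, Israel J. Math. \textbf{214}
(2016), 867--884.

\bibitem[Chi73]{Chi73}
W.-M. Ching, \emph{Free products of von Neumann algebras}, Trans. Amer.
Math. Soc. \textbf{178} (1973), 147--163.

\bibitem[Cho87]{Cho87}
M.~Choda, \emph{Shifts on the hyperfinite $\mathrm{II}_1$-factor},
J. Operator Theory \textbf{17} (1987), 223--235.

\bibitem[DM23]{DM23}
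D.~De and K.~Mukherjee, \emph{On the existence of uniformly bounded
self-adjoint bases in GNS spaces}, Doc. Math. \textbf{28} (2023),
1381--1392.

\bibitem[Far09]{Far09}
I.~Farah, \emph{Orthonormal bases of Hilbert spaces}, arXiv:0908.1942.

\bibitem[Ge03]{Ge03}
L.~Ge, \emph{On ``Problems on von Neumann algebras by R.~Kadison,
1967''}, Acta Math. Sin. (Engl. Ser.) \textbf{19} (2003), 619--624.

\bibitem[HTXZ26]{HTXZ26}
Y.~He, Q.~Tang, Z.~Xu and T.~Zhang, \emph{The solution to Kadison's
problem on orthonormal bases of unitaries for type $\mathrm{II}_1$
factors}, arXiv:2608.18405.

\bibitem[HTZ26]{HTZ26}
Y.~He, Q.~Tang and T.~Zhang, \emph{The separable case of Kadison's
problem on orthonormal bases of unitaries for type $\mathrm{II}_1$
factors}, arXiv:2605.15006.

\bibitem[Kad67]{Kad67}
R.~V. Kadison, \emph{Problems on von Neumann algebras}, Baton Rouge
conference, 1967, unpublished.

\bibitem[Kap58]{Kap58}
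I.~Kaplansky, \emph{Projective modules}, Ann. of Math. (2) \textbf{68}
(1958), 372--377.

\bibitem[Lin66]{Lin66}
J.~Lindenstrauss, \emph{A short proof of Liapounoff's convexity theorem},
J. Math. Mech. \textbf{15} (1966), 971--972.

\bibitem[Pop85]{Pop85}
S.~Popa, \emph{Notes on Cartan subalgebras in type $\mathrm{II}_1$
factors}, Math. Scand. \textbf{57} (1985), 171--188.

\bibitem[Tak79]{Tak79}
M.~Takesaki, \emph{Theory of Operator Algebras I}, Springer, New York,
1979.

\bibitem[Ume54]{Ume54}
H.~Umegaki, \emph{Conditional expectation in an operator algebra},
T\^ohoku Math. J. (2) \textbf{6} (1954), 177--181.

\end{thebibliography}

\end{document}
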